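\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\vr}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bs}{\mathbf{S}}
\newcommand{\ks}{\mathbf{K}_\sigma}
\newcommand{\cl}{\mathfrak{C}}
\newcommand{\fami}{\mathfrak{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\MIN}{\mathrm{MIN}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}

\begin{document}

\title[Operator spaces with few subspaces]{Operator spaces with a prescribed number of subspaces}
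\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $n \in \{2,3,\ldots,\aleph_0\}$ we construct operator spaces, isometric to $\ell_2$, which have exactly $n$ infinite dimensional subspaces up to complete isomorphism, and also up to complete biembeddability. Oikhberg and Rosendal asked how simple these relations can be when they are not trivial, and gave examples where they are complete $\ks$. The case $n=2$ is the best possible answer. The subspaces of our spaces are well-ordered by complete embeddability, and the order type can be any countable successor ordinal.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

The variety of subspaces of a separable Banach space can be measured by the complexity, in the sense of Borel reducibility, of the isomorphism relation between them. This relation has one class for $\ell_2$, and is complete analytic for a universal space \cite{FLR}. We refer to \cite{CRF, FR} for what is known between these extremes.

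This paper deals with the same problem for operator spaces. For a separable operator space $X$, let $\bs(X)$ be the set of its closed infinite dimensional subspaces, with the Effros-Borel structure. Complete isomorphism and complete biembeddability are analytic equivalence relations on $\bs(X)$. Oikhberg and Rosendal \cite{OR} asked how low their complexity can be if there is more than one class. As a partial answer, they found a continuum of operator spaces, isometric to $\ell_2$, for which both relations are Borel bireducible with the complete $\ks$ relation \cite[Theorem 1.1]{OR}. In these examples there are continuum many classes, and they cannot be classified by real numbers. We know of no earlier non-trivial example with fewer classes. Our main result answers the question.

\begin{theorem}\label{main}
Let $2 \leq n \leq \aleph_0$. There is a family $\fami_n$ of continuum many operator spaces such that every $X \in \fami_n$ has the following properties.
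\begin{enumerate}
\item $X$ is $1$-exact, and isometric to $\ell_2$.
\item Complete isomorphism and complete biembeddability coincide on $\bs(X)$, and have exactly $n$ classes. They are Borel bireducible with equality on a set of cardinality $n$.
\end{enumerate}
Moreover, no infinite dimensional subspace of a member of $\fami_n$ embeds completely isomorphically into another member.
\end{theorem}

This is deduced from an explicit classification of subspaces.

\begin{theorem}\label{chain}
For every countable ordinal $\alpha \geq 1$ there are $1$-exact operator spaces $X_\gamma$ $(0 \leq \gamma \leq \alpha)$, isometric to $\ell_2$, such that:
\begin{enumerate}
\item Every infinite dimensional subspace of $X_\alpha$ is completely isomorphic to one of the spaces $X_\gamma$.
\item If $\gamma < \gamma'$, then $X_\gamma$ is completely isomorphic to a completely complemented subspace of $X_{\gamma'}$, while $X_{\gamma'}$ does not embed completely isomorphically into $X_\gamma$.
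\item $X_0$ is homogeneous, that is, every bounded operator on it is completely bounded.
\end{enumerate}
\end{theorem}

Let us compare this with the Banach space situation. Johnson asked whether a separable Banach space can have exactly two infinite dimensional subspaces up to isomorphism (see \cite{CRF}). Ferenczi and Rosendal \cite{FR} conjectured a strong negative answer: every separable space not isomorphic to $\ell_2$ should be \emph{ergodic}, meaning that the relation $E_0$ of eventual agreement on $\{0,1\}^\N$ reduces to isomorphism between its subspaces. The conjecture holds for asymptotically Hilbertian spaces \cite{An}, for spaces which are not near Hilbert \cite{Cu}, and for Orlicz sequence spaces \cite{RK}. Theorem~\ref{chain} with $\alpha = 1$ gives a positive answer to the operator space version of Johnson's question. It also refutes the operator space version of the conjecture, in which the homogeneous Hilbertian spaces play the role of $\ell_2$. Since our spaces are Hilbertian, they do not decide the Banach space problems themselves.

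The idea is easiest to describe for $X_1$. This space is a sum of finite dimensional blocks $E_l$. Each $E_l$ consists of two copies of $E_{l-1}$ and a third summand, and the third summands run through a dense family of finite dimensional subspaces of $X_1$ itself. As a result, every subspace of $X_1$ has a completely complemented copy in $X_1$. On the other hand, the norms tie the three summands together. A subspace either contains almost exact copies of all the blocks, and then it contains a completely complemented copy of $X_1$, or else it is completely isomorphic to $X_0$.

Several ingredients come from earlier work. The first half of this scheme is modelled on Johnson and Szankowski \cite{JS}, who used slow growth conditions and sums of dense families of finite dimensional spaces to obtain a non-Hilbertian Banach space complementably universal for its own subspaces. Controlling the completely bounded maps on $\ell_2$ by a sequence of almost non-interacting matricial structures is an idea of Oikhberg and Ricard \cite{OiR}. Lemma~\ref{matrices} is a variant of a random matrix estimate of Pisier \cite{PiQE}. We also use Berg's technique of slow rotations, and Pe{\l}czy\'nski's decomposition method.

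Section~\ref{prelim} contains preliminaries. In Section~\ref{realize} we turn norms on tuples of vectors into operator space structures. The blocks are constructed in Section~\ref{blocks}, and the subspaces of their sums are studied in Section~\ref{subspaces}. Theorems \ref{main} and \ref{chain} are proved in Section~\ref{proofs}.

\section{Operator space preliminaries}\label{prelim}

We refer to \cite{PiINTRO} for background. Spaces are complex, subspaces are closed, and $\N = \{1,2,\ldots\}$. Complete isomorphism is denoted by $\simeq$. We write $Y \prec Z$ if there are completely bounded (c.b.) maps $u : Y \to Z$ and $v : Z \to Y$ with $vu = I_Y$. Equivalently, $Z \simeq Y \oplus W$ for some operator space $W$. An operator space is \emph{$1$-exact} if its finite dimensional subspaces embed into matrix algebras with c.b.~distortion arbitrarily close to $1$. Nuclear $C^*$-algebras, such as $\ell_\infty(\Gamma, M_N)$, are $1$-exact.

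The nuclear and Hilbert-Schmidt norms are denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$. For $x \in M_N(Z)$ let
$$
\|x\|_{\MIN} = \sup\{\|(I \otimes g)x\| : g \in Z^*, \ \|g\| \leq 1\} \leq \|x\| .
$$
Expanding a map $u$ between operator spaces into rank one maps, we get
\begin{equation}\label{nuclear}
\|(I \otimes u)x\| \leq \|u\|_1 \|x\|_{\MIN}, \qquad
\|u\|_{cb} \leq \|u\|_1 \leq \|u\| \rank u .
\end{equation}

We need matrices which detect the trace. The proof below follows the decoupling and moment argument of \cite{PiQE}.

\begin{lemma}\label{matrices}
There is an absolute constant $c \geq 2$ with the following property. For every $m$ there are $N$ and $y_1, \ldots, y_m \in M_N$ such that, for all $S \in M_m$ and $\xi \in \ell_2^m$,
$$
\Big| \, \big\| \sum_{i,j} S_{ij} \, y_i \otimes y_j \big\| - |\tr S| \, \Big| \leq c \|S\|_2 ,
\qquad
\big\| \sum_j \xi_j y_j \big\| \leq c \|\xi\| .
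$$
\end{lemma}

\begin{proof}
Let $G_j, G'_j$ $(1 \leq j \leq m)$ be independent $N \times N$ matrices with independent real centered Gaussian entries of variance $1/N$. Put $B_S(G,G') = \sum S_{ij} G_i \otimes G'_j$. Let $r$ be the least even integer with $r \geq 2 \log N$. The standard estimate $\mathbb{P}(\|G_1\| > 2 + \vr) \leq e^{-N\vr^2/2}$ \cite[Theorem II.13]{DS} gives $\E\|G_1\|^r \leq 3^r$ for large $N$.

Suppose $S$ is real, with singular values $(\lambda_j)$. By rotation invariance, $B_S(G,G')$ has the same distribution as $D = \sum \lambda_j G_j \otimes G'_j$. By Wick's formula,
$$
\E \tr (G_{j_1}^* G_{j_2} \cdots G_{j_{r-1}}^* G_{j_r}) = \sum_\pi c_\pi ,
$$
where $\pi$ runs over those pairings of $\{1, \ldots, r\}$ which only pair positions with equal indices, and $c_\pi \geq 0$ depends only on $\pi$ and $N$. The sum of $c_\pi$ over all pairings is $\E \tr |G_1|^r \leq N 3^r$. Every block $b$ of the partition $\pi \vee \pi'$ generated by two pairings has at least two elements. Hence
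$$
\E \|D\|^r \leq \E \tr |D|^r = \sum_{\pi, \pi'} c_\pi c_{\pi'} \prod_{b \in \pi \vee \pi'} \sum_j \lambda_j^{|b|}
\leq N^2 9^r \|S\|_2^r \leq (9e\|S\|_2)^r .
$$
If also $\tr S = 0$, then $\E B_S(G',G') = 0$. The pair $G^\pm = (G \pm G')/\sqrt2$ is distributed as $(G,G')$, and
$$
B_S(G,G) - B_S(G',G') = B_S(G^+,G^-) + B_S(G^-,G^+) .
$$
By Jensen's inequality, $\E\|B_S(G,G)\|^r \leq (18e\|S\|_2)^r$. Thus $\|B_S(G,G)\| \leq 36e\|S\|_2$ outside a set of probability $2^{-r}$.

Apply this to a finite $1/2$-net in the unit sphere of the real traceless matrices, and let $N \to \infty$. With probability tending to $1$, we have $\|B_S(G,G)\| \leq 144e\|S\|_2$ for all complex traceless $S$. Testing on the vector $N^{-1/2} \sum e_i \otimes e_i$ gives $\|B_I(G,G)\| \geq N^{-1} \sum_j \|G_j\|_2^2$, which exceeds $m/2$ with probability tending to $1$. Fix $G$ with both properties, and let $y_j = \rho G_j$, where $\rho \leq \sqrt2$ is chosen so that $\|B_I(y,y)\| = m$. Splitting $S$ into its scalar and traceless parts, we obtain the first inequality with $c = 288e$. For $S_{ij} = \xi_i \xi_j$ it yields $\|\sum \xi_j y_j\|^2 \leq (1+c)\|\xi\|^2$, which implies the second.
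\end{proof}

\section{From norms on tuples to operator spaces}\label{realize}

For a Hilbert space $Z$ we identify $Z^n$ with $B(\ell_2^n, Z)$. So a tuple $v$ has an operator norm $\|v\|$, and a Hilbert-Schmidt norm $\|v\|_2$. A seminorm is \emph{Hilbertian} if it comes from a positive semidefinite Hermitian form.

Fix two sequences $(n_t)_{t \in \N}$ and $(L_t)_{t \in \N}$ of positive integers. A \emph{gauged space} is a separable Hilbert space $Z$, equipped with Hilbertian norms $p_t$ on $Z^{n_t}$ such that
$$
\|v\|_2 \leq p_t(v) \leq L_t \|v\|_2 \qquad (t \in \N) .
$$
Subspaces of $Z$ carry the restricted norms. The \emph{sum} $\bigoplus_i Z_i$ of countably many gauged spaces is their Hilbert sum, with $p_t((v_i)_i)^2 = \sum_i p_t(v_i)^2$. The sum of infinitely many copies of $Z$ is written as $Z \otimes \ell_2$.

\begin{proposition}\label{functor}
One can equip every gauged space with a $1$-exact operator space structure, extending its Hilbert norm, so that the following hold for all gauged spaces $Z$ and $Z'$.
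\begin{enumerate}
\item A linear isometry of $Z$ into $Z'$ which preserves all the norms $p_t$ is a complete isometry.
\item Let $T \in B(Z,Z')$. Suppose there are a constant $C$ and a subspace $K \subset Z$ of finite codimension such that $p_t(Tv) \leq C p_t(v)$ for all $t$ and all $v \in K^{n_t}$. Then $T$ is c.b.
\item There are finite dimensional subspaces $Y_\nu \subset Z$ with $Z \prec \bigoplus_\nu Y_\nu$.
\item Let $T \in CB(Z,Z')$, and let $v_1, v_2, \ldots : \ell_2^{n_t} \to Z$ be isometries with mutually orthogonal ranges. Then
$$
\inf_i p_t(Tv_i) \leq 2 \|T\|_{cb} \sup_i p_t(v_i) .
$$
\end{enumerate}
\end{proposition}

By (1) and (2), the sum of two gauged spaces is completely isomorphic to their operator space direct sum.

\begin{proof}
\emph{The parameters.} These will depend only on $(n_t)$ and $(L_t)$. Let $(\phi_i)_{i \in \N}$ be the sequence of unit vectors in $\ell_2$ obtained by listing, for $\nu = 1, 2, \ldots$ in turn, the vectors
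$$
\cos \frac{\pi s}{2\nu} \, e_\nu + \sin \frac{\pi s}{2\nu} \, e_{\nu+1} \qquad (s = 0, \ldots, \nu-1) .
$$
Each $\phi_i$ has at most two non-zero coordinates, each coordinate is used by finitely many $\phi_i$, and $\|\phi_{i+1} - \phi_i\| \to 0$. Choose $i_t \geq t$ so that $\|\phi_{i+1} - \phi_i\| \leq (2L_t^2)^{-1}$ for $i > i_t$. Put
$$
d_0 = 0, \qquad d_{i+1} = 1 + d_i \Big(1 + \sum_{t \leq i} n_t^2\Big), \qquad r_t = 2 d_{i_t} .
$$
Note that $r_t \geq t$. With $c$ as in Lemma~\ref{matrices}, define recursively
$$
\mu_t = \max\{r_t, m_1, \ldots, m_{t-1}\}, \qquad \delta_t = (c^2 L_t \mu_t)^{-1}, \qquad m_t = k_t n_t ,
$$
where $k_t \in \N$ is so large that
\begin{equation}\label{large}
\delta_t \sqrt{m_t} \geq 2c\mu_t .
\end{equation}
Let $y^t_1, \ldots, y^t_{m_t}$ be given by Lemma~\ref{matrices}.

\emph{The structure.} On $Z^{m_t} = (Z^{n_t})^{k_t}$, let $\tilde p_t$ be the $\ell_2$-sum of $k_t$ copies of $p_t$. Let $\cF_t(Z)$ be its dual ball, that is, the set of $f \in (Z^*)^{m_t}$ such that $|\sum_j f_j(w_j)| \leq \tilde p_t(w)$ for all $w \in Z^{m_t}$. For such $f$ we have $\sum \|f_j\|^2 \leq L_t^2$. Therefore the map
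$$
\beta_f(z) = \delta_t \sum_j f_j(z) \, y^t_j \qquad (z \in Z)
$$
satisfies
\begin{equation}\label{beta}
\|\beta_f\| \leq c \delta_t L_t = (c\mu_t)^{-1} .
\end{equation}
For $x \in M_N(Z)$ define
\begin{equation}\label{structure}
\|x\| = \max\Big\{ \|x\|_{\MIN}, \ \sup_t \sup_{f \in \cF_t(Z)} \|(I \otimes \beta_f)x\| \Big\} .
\end{equation}
This is an operator space structure, and by \eqref{beta} it extends the Hilbert norm. Part (1) follows from the Hahn-Banach theorem. On a subspace of dimension $d$, the terms with $t \geq d$ can be omitted from \eqref{structure}, by \eqref{nuclear} and \eqref{beta}. Such a subspace therefore embeds completely isometrically into some $\ell_\infty(\Gamma, M_N)$, and $Z$ is $1$-exact.

\emph{Proof of (2).} We prove a stronger statement:
\begin{itemize}
\item[$(*)$] Suppose $\|T\| \leq C$, and for each $t$ there is a subspace $K_t \subset Z$ of codimension at most $Cr_t$ such that $p_t(Tv) \leq Cp_t(v)$ for $v \in K_t^{n_t}$. Then $T$ is c.b.
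\end{itemize}
Let $f \in \cF_t(Z')$. By the Hahn-Banach theorem there is $g \in \cF_t(Z)$ with $f_j T = C g_j$ on $K_t$ for all $j$. The map $\beta_f T - C\beta_g$ has rank at most $Cr_t$, and norm at most $2C/r_t$. So \eqref{nuclear} gives $\|\beta_f T\|_{cb} \leq C + 2C^2$. Hence $\|T\|_{cb} \leq C + 2C^2$.

\emph{Proof of (3).} Write $p_t(v)^2 = \langle A_t v, v \rangle$, where $A_t = (A_t^{jk})$ is a positive $n_t \times n_t$ matrix over $B(Z)$, of norm at most $L_t^2$. Let $(z_i)$ be dense in $Z$. Put $Z_0 = \{0\}$, and let $Z_{i+1}$ be spanned by $z_{i+1}$, $Z_i$, and the spaces $A_t^{jk} Z_i$ with $t \leq i$. Then $\dim Z_i \leq d_i$, and the Hilbert space $Z$ is the orthogonal sum of the spaces $W_i = Z_i \ominus Z_{i-1}$.

Let $Y_\nu$ be the span of those $W_i$ for which $\langle \phi_i, e_\nu \rangle \neq 0$. It is finite dimensional. We view $Y = \bigoplus_\nu Y_\nu$ as the subspace $\bigoplus_\nu Y_\nu \otimes e_\nu$ of $Z \otimes \ell_2$. Define an isometry $J : Z \to Y$ by $Jz = z \otimes \phi_i$ for $z \in W_i$. As $J^*J = I$, it suffices to verify the hypothesis of $(*)$ for $J$ and $J^*$.

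Fix $t$, and let $K = Z \ominus Z_{i_t}$. The codimensions of $K$ in $Z$, and of $Y \cap (K \otimes \ell_2)$ in $Y$, are at most $r_t$. Let $A$ be the compression of $A_t$ to $K^{n_t}$. Since $A_t$ is selfadjoint and maps $Z_i^{n_t}$ into $Z_{i+1}^{n_t}$ for $i \geq t$, the operator $A$ is block tridiagonal with respect to $(W_i^{n_t})_{i > i_t}$. Let $J$ act on tuples coordinatewise, and consider $\Delta = (A \otimes I)J - JA$ on $K^{n_t}$. Its only non-zero blocks are $v \mapsto A_{i'i}v \otimes (\phi_i - \phi_{i'})$ with $|i - i'| = 1$. So $\|\Delta\| \leq 1$, by the choice of $i_t$. For $v \in K^{n_t}$ we get
$$
p_t(Jv)^2 = p_t(v)^2 + \langle \Delta v, Jv \rangle \leq 2 p_t(v)^2 .
$$
Now let $u$ be an $n_t$-tuple in $Y \cap (K \otimes \ell_2)$. Write $u = Jv + w$, where $v = J^*u \in K^{n_t}$ and $J^*w = 0$. Then
$$
p_t(u)^2 = p_t(v)^2 + \langle \Delta v, Jv \rangle + 2 \operatorname{Re} \langle \Delta v, w \rangle + p_t(w)^2
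\geq p_t(v)^2 - 2\|u\|_2^2 .
$$
Thus $p_t(J^*u)^2 \leq 3 p_t(u)^2$, as required.

\emph{Proof of (4).} For an $m_t$-tuple $w$ in a gauged space, let $x_w = \sum_i y^t_i \otimes w_i$. We claim that
\begin{equation}\label{test}
\big| \, \|x_w\| - \delta_t \tilde p_t(w) \, \big| \leq c \mu_t \|w\| .
\end{equation}
By Lemma~\ref{matrices}, $\|x_w\|_{\MIN} \leq c\|w\|$. Let $f \in \cF_s$. If $s < t$, then $\beta_f$ is a contraction of rank at most $m_s \leq \mu_t$, so $\|(I \otimes \beta_f)x_w\| \leq c\mu_t\|w\|$ by \eqref{nuclear}. If $s > t$, the triangle inequality and \eqref{beta} give $\|(I \otimes \beta_f)x_w\| \leq m_t \mu_s^{-1}\|w\| \leq \|w\|$. If $s = t$, then
$$
(I \otimes \beta_f)x_w = \delta_t \sum_{i,j} S_{ij} \, y^t_i \otimes y^t_j, \qquad S_{ij} = f_j(w_i) .
$$
Here $\|S\|_2 \leq L_t\|w\|$, and the supremum of $|\tr S|$ over $f \in \cF_t$ is $\tilde p_t(w)$. Lemma~\ref{matrices} now gives \eqref{test}.

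Take $w = (v_1, \ldots, v_{k_t})$, so that $\|w\| = 1$. From $\|x_{Tw}\| \leq \|T\|_{cb}\|x_w\|$ and \eqref{test} we obtain
$$
\delta_t \sqrt{k_t} \, \inf_i p_t(Tv_i) \leq \|T\|_{cb} \Big( \delta_t \sqrt{k_t} \, \sup_i p_t(v_i) + 2c\mu_t \Big) .
$$
Since $p_t(v_i) \geq \sqrt{n_t}$, part (4) follows from \eqref{large}.
\end{proof}

\section{The building blocks: basic facts}\label{blocks}

Fix a countable ordinal $\alpha \geq 1$. Let $H_0 = \CC$ and $H_l = H_{l-1} \oplus_2 H_{l-1} \oplus_2 H_{l-1}$, so that $H_l = \ell_2^{3^l}$. For an operator $V$ defined on $H_l$, we denote by $V^1$ and $V^2$ its restrictions to the first two summands. Iterating, we get operators $V^\sigma$ defined on $H_j$, for the words $\sigma \in \{1,2\}^{l-j}$. Words of the same length $|\sigma|$ correspond to mutually orthogonal subspaces of $H_l$.

A \emph{system} is a separable Hilbert space $Z$, equipped with Hilbertian seminorms $q_{a,l} \leq \|\cdot\|_2$ on $B(H_l,Z)$, for all ordinals $a < \alpha$ and all $l \in \N$. We call $q_{a,l}$ \emph{trivial} if it equals $\|\cdot\|_2$. A system is trivial if all its seminorms are. Subsystems and sums are defined as for gauged spaces. We identify two systems if some unitary between them preserves all the seminorms. For $V \in B(H_l,Z)$ put
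\begin{equation}\label{def_p}
\begin{split}
s_{a,l}(V)^2 &= \sum_{j=1}^l 2^{l-j} \sum_{|\sigma| = l-j} q_{a,j}(V^\sigma)^2 , \\
p_{a,l}(V)^2 &= \|V\|_2^2 + s_{a,l}(V)^2 .
\end{split}
\end{equation}
Then $\|V\|_2 \leq p_{a,l}(V) \leq 2^{l/2}\|V\|_2$. With $s_{a,0} = 0$, we have
\begin{equation}\label{recursion}
s_{a,l}(V)^2 = q_{a,l}(V)^2 + 2 s_{a,l-1}(V^1)^2 + 2 s_{a,l-1}(V^2)^2 .
\end{equation}

Enumerate the pairs $(a,l)$ by $t \in \N$, and fix a set $\Lambda \subset \N$. If $t$ corresponds to $(a,l)$, let
\begin{equation}\label{gauge}
n_t = 3^l, \qquad L_t = t 4^l, \qquad
p_t = \begin{cases} t 2^l \, p_{a,l} & \text{if } t \in \Lambda, \\ p_{a,l} & \text{if } t \notin \Lambda . \end{cases}
\end{equation}
Every system is now a gauged space, and hence an operator space. The set $\Lambda$ serves only to produce a continuum of examples. As long as it is fixed, the factors $t2^l$ cancel, and Proposition~\ref{functor} applies with $p_{a,l}$ in place of $p_t$.

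A \emph{code} $\kappa$ consists of a non-empty finite list of pairs $(b_i,k_i)$, where $b_i < \alpha$ and $k_i \geq 0$, and a subspace of $\bigoplus_i H_{k_i}$ spanned by vectors with coordinates in $\Q + i\Q$. Let $b(\kappa) = \max_i b_i$. There are countably many codes. Assign to them distinct integers $l(\kappa) > \max_i k_i$, so that $3^{l(\kappa)-1}$ is at least the dimension of the subspace.

We define the \emph{blocks} $E_{a,l}$ $(a < \alpha$, $l \geq 0)$ by induction on the \emph{level} $l$. The block $E_{a,l}$ is a system on the Hilbert space $H_l$, and $E_{a,0}$ is trivial. Let $l \geq 1$. Suppose first that $l = l(\kappa)$ for a code with $b(\kappa) \leq a$. The subspace given by $\kappa$ is a subsystem $F_\kappa$ of $\bigoplus_i E_{b_i,k_i}$. Add a trivial system to $F_\kappa$ to reach dimension $3^{l-1}$, and identify the result with a system $F_{a,l}$ on $H_{l-1}$. If there is no such code, let $F_{a,l}$ be the trivial system on $H_{l-1}$. In both cases put
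$$
E^\circ_{a,l} = E_{a,l-1} \oplus E_{a,l-1} \oplus F_{a,l} .
$$
The block $E_{a,l}$ is obtained from $E^\circ_{a,l}$ by changing a single seminorm:
$$
q_{a,l}(V) = \min_{\lambda \in \CC} \|V - \lambda I\|_2 \qquad (V \in B(H_l)) .
$$
Two facts follow at once by induction on $l$.
\begin{itemize}
\item[(A)] The seminorm $q_{b,j}$ is trivial on $E_{a,l}$, unless either $(b,j) = (a,l)$, or $b \leq a$ and $j < l$.
\item[(B)] In $E_{a,l}$ we have $s_{a,l}(I) = 0$.
\end{itemize}

For $1 \leq \gamma \leq \alpha$, let $\cl_\gamma$ be the class of subsystems of countable sums of blocks $E_{a,l}$ with $a < \gamma$ (repetitions are allowed). For a system $Z$, $0 \leq \gamma \leq \alpha$, and $k \in \N \cup \{\infty\}$, let $Z[\gamma,k]$ be the system obtained from $Z$ by making $q_{a,l}$ trivial whenever $a \geq \gamma$ or $l > k$. This can only increase the seminorms.

\begin{lemma}\label{forget}
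If $Z \in \cl_\alpha$ and $\gamma \geq 1$, then $Z[\gamma,k]$ is a subsystem of a sum of blocks $E_{a,l}$ with $a < \gamma$ and $l \leq k$.
\end{lemma}

\begin{proof}
The operation commutes with taking sums and subsystems. So we may assume $Z = E_{a,l}$, and use induction on $l$. For $l = 0$, note that $E_{a,0} = E_{0,0}$. Let $l \geq 1$. If $a < \gamma$ and $l \leq k$, then $E_{a,l}[\gamma,k] = E_{a,l}$ by (A). Otherwise $E_{a,l}[\gamma,k] = E^\circ_{a,l}[\gamma,k]$, and $E^\circ_{a,l}$ is a subsystem of a sum of blocks of lower levels.
\end{proof}

It follows that $q_{a,k}(V)$ always measures the distance from $V$ to a multiple of an exact copy of $E_{a,k}$, possibly lying in a larger space.

\begin{lemma}\label{split}
Let $Z \in \cl_\alpha$, $a < \alpha$, $k \in \N$, and $V \in B(H_k,Z)$. Then there are a system $\tilde Z \in \cl_\alpha$, containing $Z[\alpha,k]$ as a subsystem, and a decomposition $V = \lambda U + R$ in $B(H_k,\tilde Z)$, with $\lambda \geq 0$, such that:
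\begin{enumerate}
\item $U$ is an isometry which identifies $E_{a,k}$ with a direct summand of the system $\tilde Z$;
\item $\|R\|_2 = q_{a,k}(V)$, and $\|V\|_2^2 = 3^k\lambda^2 + \|R\|_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{forget}, $Z[\alpha,k]$ lies in a sum $\tilde Z$ of blocks of level at most $k$. Adding copies of $E_{a,k}$, we can write $\tilde Z = (E_{a,k} \otimes \ell_2) \oplus K$, where $q_{a,k}$ is trivial on $K$ by (A). Thus $q_{a,k}(V)$ is the Hilbert-Schmidt distance from $V$ to the space of maps $h \mapsto h \otimes x$ $(x \in \ell_2)$. Write the orthogonal projection of $V$ onto this space as $\lambda U$, where $Uh = h \otimes x$ and $\|x\| = 1$. This gives (2). Since the seminorms are Hilbertian, the unitaries of $\ell_2$ act as automorphisms of the system $E_{a,k} \otimes \ell_2$. So we may assume $x = e_1$, and (1) follows.
\end{proof}

The next estimate, of Hardy type, will show that copies of blocks are uniformly complemented. It relies on the weight $2$ in \eqref{recursion} being smaller than $3 = \dim H_l / \dim H_{l-1}$.

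\begin{lemma}\label{hardy}
Let $Z \in \cl_\alpha$, $k \in \N$, and let $\Phi : Z \to H_k$ be a contraction. For $V \in B(H_l,Z)$ put
$$
h_l(V)^2 = \sum_{k < j \leq l} 2^{l-j} \sum_{|\sigma| = l-j} \|\Phi V^\sigma\|_2^2 .
$$
Then $h_l(V) \leq 10 \, p_{a,l}(V)$ for all $a < \alpha$ and $l \in \N$.
\end{lemma}

\begin{proof}
For $l \leq k$ we have $h_l = 0$. Let $\theta = \sqrt{2/3}$, $C_k = 1$, and $C_l = C_{l-1} + \sqrt2 \, \theta^{l-1-k}$ for $l > k$. Then $C_l < 9$. We show by induction on $l \geq k$, for all $Z$, $\Phi$ and $V$ simultaneously, that
\begin{equation}\label{induct}
h_l(V) \leq \theta^{l-k}\|V\|_2 + C_l \, s_{a,l}(V) .
\end{equation}
Let $l > k$. Write $V = \lambda U + R$ by Lemma~\ref{split} for the pair $(a,l)$, and extend $\Phi$ by zero on $\tilde Z \ominus Z$. The seminorms $q_{a,j}$ with $j \leq l$ agree in $Z$ and $\tilde Z$. As $\|\Phi U\|_2^2 \leq 3^k$,
$$
h_l(\lambda U)^2 \leq 2^{l-k} \lambda^2 \|\Phi U\|_2^2 \leq \theta^{2(l-k)} \|V\|_2^2 .
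$$
By (B), $s_{a,l-1}(U^i) = 0$, and so $s_{a,l-1}(R^i) = s_{a,l-1}(V^i)$ for $i = 1,2$. Furthermore,
$$
h_l(R)^2 = \|\Phi R\|_2^2 + 2h_{l-1}(R^1)^2 + 2h_{l-1}(R^2)^2 .
$$
The induction hypothesis in $\tilde Z$ and Minkowski's inequality give
$$
h_l(R) \leq \sqrt2 \, \theta^{l-1-k}\|R\|_2 +
C_{l-1} \Big( \|R\|_2^2 + 2\sum_{i=1}^2 s_{a,l-1}(V^i)^2 \Big)^{1/2} .
$$
Since $\|R\|_2 = q_{a,l}(V)$, the right side is at most $C_l \, s_{a,l}(V)$ by \eqref{recursion}. Adding the estimates for $h_l(\lambda U)$ and $h_l(R)$ proves \eqref{induct}.
\end{proof}

\section{Subspaces of the spaces $X_\gamma$}\label{subspaces}

Let $X_0$ be the trivial system on $\ell_2$. For $1 \leq \gamma \leq \alpha$ let
$$
X_\gamma = \bigoplus_{a < \gamma} \bigoplus_{l \in \N} E_{a,l} \otimes \ell_2 .
$$
We begin with a universality property.

\begin{proposition}\label{universal}
If $\gamma \geq 1$ and $Z \in \cl_\gamma$, then $Z \prec X_\gamma$.
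\end{proposition}

\begin{proof}
Let $Z \subset S$, where $S$ is a sum of blocks $E_{a,l}$ with $a < \gamma$. By Proposition~\ref{functor}(3), $Z \prec Y = \bigoplus_\nu Y_\nu$ for some finite dimensional $Y_\nu \subset S$. Perturbing a basis of $Y_\nu$, find a map $u_\nu : Y_\nu \to S$, within $2^{-\nu-1}$ of the inclusion in the nuclear norm, whose range is spanned by finitely supported vectors with coordinates in $\Q + i\Q$. This range is $F_{\kappa_\nu}$, for a code with $b(\kappa_\nu) < \gamma$. By \eqref{nuclear}, $\bigoplus u_\nu$ is within $1/2$ of the inclusion $Y \to S \otimes \ell_2$ in the c.b.~norm. Hence
$$
Y \simeq \bigoplus_\nu F_{\kappa_\nu} \prec \bigoplus_\nu E^\circ_{b(\kappa_\nu), l(\kappa_\nu)} .
$$

Next we compare the norms $p^\circ_{b,m}$ of $E^\circ_{a,l}$ with the norms $p_{b,m}$ of $E_{a,l}$. They coincide unless $b = a$ and $m \geq l$. In that case, as $q_{a,l}$ is trivial on $E^\circ_{a,l}$,
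$$
0 \leq p^\circ_{a,m}(V)^2 - p_{a,m}(V)^2 \leq 2^{m-l} \sum_{|\sigma| = m-l} \|V^\sigma\|_2^2 .
$$
For $m = l$ the right side is $\|V\|_2^2$. For $m > l$ it is at most twice the term $j = l+1$ of $s_{a,m}(V)^2$, because $q_{a,l+1}$ is trivial on $E_{a,l}$. So $p_{b,m} \leq p^\circ_{b,m} \leq \sqrt3 \, p_{b,m}$ in all cases. By Proposition~\ref{functor}(2),
$$
\bigoplus_\nu E^\circ_{b(\kappa_\nu), l(\kappa_\nu)} \simeq \bigoplus_\nu E_{b(\kappa_\nu), l(\kappa_\nu)} ,
$$
and the last system is a direct summand of $X_\gamma$.
\end{proof}

We say that a pair $(a,k)$, with $a < \alpha$ and $k \in \N$, \emph{occurs} in $Z \in \bs(X_\alpha)$ if
$$
\inf\{ q_{a,k}(V) : V \in B(H_k,K), \ \|V\|_2 = 1 \} = 0
$$
for every subspace $K \subset Z$ of finite codimension. The next two propositions show what happens when pairs occur, and when they do not.

\begin{proposition}\label{occurs}
Let $Z \in \bs(X_\alpha)$ and $1 \leq \gamma \leq \alpha$. If all the pairs $(a,k)$ with $a < \gamma$ occur in $Z$, then $X_\gamma \prec Z$.
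\end{proposition}

\begin{proof}
Write $X_\gamma = \bigoplus_{i \in \N} E_i$, where $E_i = E_{a_i,k_i}$. We use a gliding hump argument. Suppose $D_1, \ldots, D_{i-1}$ have been chosen, and are sums of disjoint finite sets of blocks of $X_\alpha$. Since $(a_i,k_i)$ occurs in $Z$, there is $W_i \in B(H_{k_i},Z)$, with range orthogonal to these spaces, such that $\|W_i\|_2^2 = 3^{k_i}$ and $q_{a_i,k_i}(W_i)$ is as small as we wish. Choose a finite sum $D_i$ of unused blocks so that the projection $V_i$ of $W_i$ to $D_i$ is as close to $W_i$ as we wish. Lemma~\ref{split}, applied in $D_i$, gives a system $\tilde D_i$ and a decomposition $V_i = \lambda_i U_i + R_i$. By part (2) of that lemma, $R_i$ is small and $\lambda_i$ is close to $1$. So we can arrange that
\begin{equation}\label{hump}
\|W_i - V_i\|_1 + \|V_i - U_i\|_1 < 2^{-i-1} .
\end{equation}

Let $U$, $V$, $W$ be the maps on $X_\gamma$ whose restrictions to $E_i$ are $U_i$, $V_i$, $W_i$. The map $U$ is a complete isometry into $\bigoplus \tilde D_i$. By \eqref{hump} and \eqref{nuclear}, $V$ is c.b.~as a map into the subsystem $\bigoplus D_i[\alpha,k_i]$. The formal identity from this subsystem to $\bigoplus D_i \subset X_\alpha$ does not increase any seminorm, so it is c.b. Thus $V \in CB(X_\gamma,X_\alpha)$. Using \eqref{hump} again, we get $W \in CB(X_\gamma,Z)$.

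Let $\Phi_i : D_i \to E_i$ be the restriction of $U_i^*$. For $j \leq k_i$ it does not increase $q_{b,j}$. Indeed, these seminorms agree in $D_i$ and $\tilde D_i$, and $U_i(E_i)$ is a direct summand of $\tilde D_i$. For $j > k_i$ we use $q_{b,j} \leq \|\cdot\|_2$ and Lemma~\ref{hardy}. Together, these give
$$
p_{b,l}(\Phi_i S)^2 \leq 101 \, p_{b,l}(S)^2 \qquad (b < \alpha, \ l \in \N, \ S \in B(H_l,D_i)) .
$$
Hence $\Phi = \bigoplus \Phi_i$, extended by zero on the remaining blocks, belongs to $CB(X_\alpha,X_\gamma)$. Finally,
$$
\Phi W - I = \Phi(W - V) + U^*(V - U)
$$
has nuclear norm at most $1/2$, by \eqref{hump}. So $\Phi W$ is invertible in $CB(X_\gamma)$, and $(\Phi W)^{-1}\Phi|_Z$ is a c.b.~left inverse of $W$.
\end{proof}

\begin{proposition}\label{absent}
Let $Z \in \bs(X_\alpha)$ and $0 \leq \gamma < \alpha$. If some pair $(\gamma,k)$ does not occur in $Z$, then $Z \simeq Z[\gamma,\infty]$.
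\end{proposition}

\begin{proof}
There are $\vr > 0$ and a subspace $K \subset Z$ of finite codimension such that $q_{\gamma,k} \geq \vr\|\cdot\|_2$ on $B(H_k,K)$. Let $\kappa$ be the code consisting of the single pair $(\gamma,k)$ and the whole of $H_k$, and let $m = l(\kappa) > k$. Fix $a$ with $\gamma \leq a < \alpha$. The constants below will not depend on $a$.

We first bound $q_{a,m}$ from below. The system $F_\kappa = E_{\gamma,k}$ is a summand of $E^\circ_{a,m}$. Its inclusion is an isometry $\iota : H_k \to H_m$ with $q_{\gamma,k}(\iota) = 0$ in $E_{a,m}$. Let $V \in B(H_m,K)$, and write $V = \lambda U + R$ by Lemma~\ref{split} for the pair $(a,m)$. Then $q_{\gamma,k}(U\iota) = 0$, so
$$
\vr\|V\iota\|_2 \leq q_{\gamma,k}(V\iota) = q_{\gamma,k}(R\iota) \leq \|R\|_2 .
$$
Consequently $3^{k/2}\lambda = \|\lambda U\iota\|_2 \leq (1 + \vr^{-1})\|R\|_2$. Setting $C = 1 + 3^{(m-k)/2}(1 + \vr^{-1})$, we obtain
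\begin{equation}\label{start}
\|V\|_2 \leq C \, q_{a,m}(V) \qquad (V \in B(H_m,K)) .
\end{equation}

To pass to higher levels, note that an isometry $U$ defined on $H_j$ satisfies $\|U\|_2^2 = \frac32 (\|U^1\|_2^2 + \|U^2\|_2^2)$. So Lemma~\ref{split} gives, for all $j \in \N$ and $V \in B(H_j,Z)$,
\begin{equation}\label{step}
\|V\|_2 \leq \sqrt{3/2} \, \big( \|V^1\|_2^2 + \|V^2\|_2^2 \big)^{1/2} + 3 \, q_{a,j}(V) .
\end{equation}

Now let $V \in B(H_l,K)$. For $1 \leq j \leq l$ put
$$
A_j^2 = 2^{l-j} \sum_{|\sigma| = l-j} \|V^\sigma\|_2^2 , \qquad
Q_j^2 = 2^{l-j} \sum_{|\sigma| = l-j} q_{a,j}(V^\sigma)^2 .
$$
The value of $s_{a,l}(V)^2$ is $s^2 = \sum_j Q_j^2$ in $Z$, and $\sum_j A_j^2$ in $Z[\gamma,\infty]$. If $l < m$, then $\sum_j A_j^2 \leq 2^m\|V\|_2^2$. Suppose $l \geq m$. By \eqref{start}, $A_m \leq Cs$, and therefore
$$
\sum_{j < m} A_j^2 \leq 2^m A_m^2 \leq 2^m C^2 s^2 .
$$
For $j > m$, \eqref{step} and Minkowski's inequality give $A_j \leq \frac{\sqrt3}{2} A_{j-1} + 3Q_j$. Hence $A = (\sum_{j=m}^l A_j^2)^{1/2}$ satisfies $A \leq Cs + \frac{\sqrt3}{2} A + 3s$, and so $A \leq 8(C+3)s$.

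Thus the norms $p_{a,l}$ of $Z$ and of $Z[\gamma,\infty]$ are equivalent on $B(H_l,K)$, uniformly in $l$ and in $a \geq \gamma$. For $a < \gamma$ they are equal. By Proposition~\ref{functor}(2), the formal identity is a complete isomorphism.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{chain}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{chain}]
By Proposition~\ref{functor}, the spaces $X_\gamma$ are $1$-exact and isometric to $\ell_2$.

(1) Let $Z \in \bs(X_\alpha)$. Let $\gamma$ be the least ordinal such that some pair $(\gamma,k)$ does not occur in $Z$. If all pairs occur, let $\gamma = \alpha$. Put $Z' = Z[\gamma,\infty]$. Then $Z \simeq Z'$, by Proposition~\ref{absent} if $\gamma < \alpha$, and trivially if $\gamma = \alpha$. If $\gamma = 0$, then $Z' = X_0$, and we are done.

Suppose $\gamma \geq 1$. By Lemma~\ref{forget}, $Z' \otimes \ell_2 \in \cl_\gamma$. So Proposition~\ref{universal} provides an operator space $W$ with
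$$
X_\gamma \simeq (Z' \otimes \ell_2) \oplus W \simeq Z' \oplus (Z' \otimes \ell_2) \oplus W \simeq Z \oplus X_\gamma .
$$
On the other hand, Proposition~\ref{occurs} provides $W'$ with
$$
Z \simeq X_\gamma \oplus W' \simeq X_\gamma \oplus X_\gamma \oplus W' \simeq X_\gamma \oplus Z .
$$
Hence $Z \simeq X_\gamma$.

(2) Let $\gamma < \gamma'$. Then $X_\gamma \in \cl_{\gamma'}$, so $X_\gamma \prec X_{\gamma'}$ by Proposition~\ref{universal}. Suppose $T \in CB(X_{\gamma'},X_\gamma)$ satisfies $\|Tz\| \geq \|z\|$ for all $z$. Fix $l \in \N$, and let $v_1, v_2, \ldots$ be the inclusions of the copies of $E_{\gamma,l}$ into $X_{\gamma'}$. By (B), $p_{\gamma,l}(v_i)^2 = 3^l$. The seminorm $q_{\gamma,1}$ is trivial on $X_\gamma$, by (A). So the term $j = 1$ in \eqref{def_p} gives
$$
p_{\gamma,l}(Tv_i)^2 \geq 2^{l-1} \sum_{|\sigma| = l-1} \|Tv_i^\sigma\|_2^2 \geq 3 \cdot 4^{l-1} .
$$
By Proposition~\ref{functor}(4), $3 \cdot 4^{l-1} \leq 4\|T\|_{cb}^2 \, 3^l$. This fails for large $l$.

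(3) In a trivial system, $p_{a,l}(TV) \leq \|T\| \, p_{a,l}(V)$ for every bounded operator $T$. Apply Proposition~\ref{functor}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\alpha = n-1$ if $n$ is finite, and $\alpha = \omega$ otherwise. By Theorem~\ref{chain}, complete isomorphism and complete biembeddability coincide on $\bs(X_\alpha)$, and have exactly $n$ classes. The classes form a countable partition of $\bs(X_\alpha)$ into analytic sets, so they are Borel by Souslin's theorem \cite[Theorem 14.11]{Ke}. The map sending a subspace to its class, and any choice of representatives, are then Borel reductions in the two directions.

Write $X^\Lambda$ for the space $X_\alpha$ obtained from the set $\Lambda$ in \eqref{gauge}. The sequences $(n_t)$ and $(L_t)$ do not depend on $\Lambda$, so Proposition~\ref{functor} applies to maps between these spaces. Let $\fami_n$ consist of the spaces $X^\Lambda$, where $\Lambda$ runs over continuum many infinite subsets of $\N$ with finite pairwise intersections. Suppose $Z \in \bs(X^\Lambda)$, and $T \in CB(Z,X^{\Lambda'})$ satisfies $\|Tz\| \geq \|z\|$. Let $t \in \Lambda' \setminus \Lambda$ correspond to $(a,l)$. Every isometry $v : H_l \to Z$ satisfies $p_t(v) \leq 2^l 3^{l/2}$ and $p_t(Tv) \geq t 2^l 3^{l/2}$. By Proposition~\ref{functor}(4), $t \leq 2\|T\|_{cb}$. So $\Lambda' \setminus \Lambda$ is finite, which forces $\Lambda' = \Lambda$.
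\end{proof}

\begin{remark}
Theorem~\ref{main} realizes every non-trivial degree of complexity with countably many classes. We have not determined which degrees with uncountably many classes are possible. In particular, we do not know whether complete isomorphism on some $\bs(X)$ can be Borel bireducible with equality on $\R$, or with $E_0$.
\end{remark}

\end{document}
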